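\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Optimal base collapse of holographic algorithms\\ without rank conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The base of a holographic algorithm encodes a variable with $n$ values in $t$ matchgate bits. Chen and Xia showed that $t$ can be reduced to $\lfloor\log_2 n\rfloor$ under rank or symmetry conditions. Liu and Meng showed that without conditions no bound in terms of $n$ alone is possible.

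We determine the unconditional bound up to an absolute constant. For all $n,s\ge2$, every holographic algorithm on a domain of size $n$ whose recognizers have arity at most $s$ is equivalent to one that uses $O(n^{s/2}/s)$ bits, and some need $\sqrt2\,n^{s/2}/s$ bits.

We also determine when the arity is irrelevant. If the generators are connected in a linear algebraic sense, then $2n-2$ bits suffice for all arities, and this number is optimal. For generators that are not connected there is no such bound. For each given base and set of generators, we find the exact number of bits needed in the worst case over the recognizers.
\end{abstract}

\section{Introduction}

Valiant's holographic algorithms \cite{Valiant} solve planar counting problems by a change of basis followed by a count of perfect matchings, which takes polynomial time in planar graphs \cite{Kasteleyn}. An instance is a bipartite graph whose edges are variables with $n$ values and whose vertices are functions. The base is an $n\times 2^t$ matrix $M$. It replaces each edge by a bunch of $t$ Boolean wires, so that the left vertices become matchgates called generators and the right vertices become matchgates called recognizers. We call $t$ the \emph{width}. The base collapse problem asks how small the width can be made without changing the value of any instance. Its answer tells how far one has to search for a holographic algorithm.

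For $n=2$, Cai and Lu \cite{CaiLu} reduced the width to $1$ whenever some generator is non-degenerate. Cai and Fu \cite{CaiFu} treated $n=3,4$ assuming a generator of full rank. Chen \cite{Chen} and Xia \cite{Xia} obtained width $\lfloor\log_2n\rfloor$ for all $n$ under full rank conditions. Xia obtained the same width when the left side is a single symmetric function, and width $r$ when the base has a matchgate cover of rank $2^r$. His paper ends with two questions: how to characterize matchgate covers, and to what size a base collapses when his conditions fail.

Recently Liu and Meng \cite{LiuMeng} proved that the answer to the second question cannot depend on $n$ alone. They constructed problems with $n=3$ and arity $s$ that need width $\Omega(2^{s/2}/s)$. They also proved a structural trichotomy for $n=3$, in one branch of which width $3$ suffices. To our knowledge, no upper bound valid for all holographic algorithms has been given.

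In this paper we prove such a bound, and it is the best possible up to an absolute constant. If the recognizers have arity at most $s$, where $s\ge2$, then the base collapses to width
\[
O\bigl(n^{s/2}/s\bigr)
\]
(Theorem \ref{thm:main}). Nothing is assumed about ranks or symmetry, and the bound does not depend on the number of functions or on the arities of the generators. For all $n,s\ge2$, some problems need width $\sqrt2\,n^{s/2}/s$ (Theorem \ref{thm:lower}).

We also describe collapse for unrestricted arity. The generators use a subspace $W$ of the row space of $M$. The smallest matchgate cover of $W$ has rank $2^\kappa$, where $\kappa$ is found by solving linear equations. We prove that $\kappa$ is exactly the width needed in the worst case over the recognizers (Theorem \ref{thm:exact}). The space $W$ is a direct sum of components. If there is only one, then $\kappa\le2n-2$, and equality can hold. If there are more, the same left functions occur in problems that need arbitrarily large width (Theorem \ref{thm:connected}).

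The main theorem has two ingredients. The first says that linearly dependent matchgates are close to each other: a connected family of matchgates that spans $d$ dimensions lives on $2d-2$ wires. This is an analogue of the splitting theorem of Lovitz and Petrov for product tensors \cite{LP}, and of a theorem of Bastianelli and Picoco for Grassmannians \cite{BP}. We derive it from the Kneser theorem of Mirandola and Z\'emor \cite{MZ}. It lets us compress each component separately. The second ingredient rebuilds a recognizer as a table, which is addressed by the components that arrive at its ports. The addressing uses trees of switches with balanced loads, an idea that goes back to Shannon \cite{Shannon}. A transversality argument shows that a table with $O(n^s)$ entries is enough.

We take two ideas from Liu and Meng. They used common annihilators of pure spinors to find covers for $n=3$. They also introduced the dimension count on star-shaped instances that underlies our lower bounds, and Theorem \ref{thm:lower} is a direct adaptation of their argument.

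Section \ref{sec:cover} studies covers and components. Section \ref{sec:circuit} constructs the table. The collapse theorems and the lower bounds are proved in Section \ref{sec:collapse}.

\section{Preliminary}

\subsection{Counting problem}

Let $[n]=\{1,\dots,n\}$, and let $\langle X\rangle$ denote the linear span of $X$. All functions are complex valued. Function sets are finite, and their members are labelled and have positive arity.

Let $\bF$ and $\mathbf T$ be sets of functions on the domain $[n]$. An instance of $\#\bF|\mathbf T$ is a plane bipartite graph with a function of $\bF$ at each left vertex and a function of $\mathbf T$ at each right vertex. Starting from a marked edge, a left vertex reads its edges anticlockwise and a right vertex reads them clockwise. The value of the instance is the sum, over all assignments to the edges, of the product of the vertex functions. The argument positions of a function are its \emph{ports}.

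A \emph{holographic algorithm} of width $t$ is a triple $(\bF,M,\bH)$, where $M$ is an $n\times2^t$ matrix. For each $F\in\bF$ of arity $a$, the generator $FM^{\otimes a}$ must be a matchgate. Each recognizer $H\in\bH$ of arity $s$ is a matchgate on $s$ bunches of $t$ wires. The algorithm solves $\#\bF|M\bH$, where $M\bH$ consists of the functions $M^{\otimes s}H$. By the Holant theorem \cite{Valiant}, the value of an instance is obtained by contracting its generators with its recognizers.

Two algorithms are \emph{equivalent} if their functions correspond under arity preserving bijections that keep the value of every instance. Their domains may differ. This is the result equivalence of \cite{Xia}, and it is also the notion used in \cite{LiuMeng}.

\subsection{Matchgate}

A matchgate is the function of a planar gadget for counting weighted perfect matchings. We use the following standard facts \cite{Valiant,CG}. A planar gadget whose vertices are matchgates gives a matchgate. Rotating or reversing the order of the variables preserves matchgates. Each matchgate is even or odd, according to the parity of the weights in its support. Indicator functions of strings, the two parity functions of any arity, and scalar multiples of matchgates are matchgates. So is the \emph{sign crossover}, which lets wires with values $x,y$ cross at the price of a factor $(-1)^{xy}$. To \emph{pin} a wire is to fix its value.

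Let $S_t$ be the space of functions of $t$ bits. We identify it with the exterior algebra on $x_1,\dots,x_t$ by writing $f=\sum_{I\subseteq[t]}f(I)x_I$, where $x_I$ is the product in increasing order. Concatenation identifies $S_t\otimes S_r$ with $S_{t+r}$. Put $(f,g)=\sum_If(I)g(I)$. Through this pairing we regard recognizers as linear functionals.

A linear map $S_r\to S_t$ is a \emph{matchgate map} if its matrix is a matchgate when the outputs are listed in order and then the inputs in reverse order. Such maps send matchgates to matchgates, and are closed under composition and tensor product. The canonical form theorem of \cite{Xia} turns a nonzero matchgate map, by invertible matchgate maps on both sides, into parallel wires and pins. We need the following consequence.

\begin{theorem}[{\cite[Theorem 4.1]{Xia}}]\label{thm:canonical}
The image of a nonzero matchgate map into $S_t$ is the image of an injective matchgate map $S_j\to S_t$, for some $j$.
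\end{theorem}

\subsection{Annihilator}

Let $V_t$ be the $2t$-dimensional space of operators on $S_t$ spanned by the left multiplications by $x_p$ and their adjoints $\partial_p$. For $v\in V_t$, the operator $v^2$ is a scalar, and this is a nondegenerate quadratic form on $V_t$. Orthogonal vectors anticommute. For a set $X\subseteq S_t$ with a nonzero member, put
\[
\Ann(X)=\{v\in V_t: vf=0\text{ for all }f\in X\},\qquad \kappa(X)=t-\dim\Ann(X).
\]
The space $\Ann(X)$ is isotropic, so $\kappa(X)\ge0$. A nonzero $f$ with $\kappa(f)=0$ is called \emph{pure}. The matchgate identities are the classical equations of pure spinors, which gives the next theorem.

\begin{theorem}[\cite{Chevalley,LMN,CG}]\label{thm:pure}
A nonzero $f\in S_t$ is a matchgate if and only if it is pure, and if and only if $f=\lambda\ell_1\cdots\ell_j\exp(\omega)$ for a scalar $\lambda$, linear forms $\ell_i$ and a $2$-form $\omega$. If $f$ is pure, only its multiples are killed by all of $\Ann(f)$. The matchgates in $S_t$ form an algebraic set of dimension $1+\binom t2$.
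\end{theorem}

If $X$ contains a pure $f$, then $\kappa(X)$ is the codimension of $\Ann(X)$ in $\Ann(f)$. Hence
\begin{equation}\label{eq:subadd}
\kappa(X_1\cup X_2)\le\kappa(X_1)+\kappa(X_2)\quad\text{if $X_1$ and $X_2$ share a pure member.}
\end{equation}

\begin{lemma}\label{lem:step}
Let $f$ be pure, $v\in V_t$ and $vf\ne0$. Then $vf$ is pure. If $v^2=0$, then $\Ann(vf)\subseteq\Ann(f)+\C v$.
\end{lemma}

\begin{proof}
If $v^2\neq0$, then $v\Ann(f)v^{-1}$ is a $t$-dimensional subspace of $V_t$ that kills $vf$. If $v^2=0$, then $(\Ann(f)\cap v^\perp)+\C v$ kills $vf$. It has dimension at least $t$ because $v\notin\Ann(f)$, so it equals $\Ann(vf)$.
\end{proof}

The matrix of the identity map is a pure element of $S_{2t}$. Applying the lemma to it shows that every $v\in V_t$ is a matchgate map.

\subsection{Connected family}

A finite family of nonzero vectors is \emph{connected} if it cannot be divided into two nonempty parts whose spans meet only in $0$. A subspace of $\C^Y$ \emph{splits} if, for some nonempty proper subset $Y_1$ of $Y$, it is closed under setting the coordinates outside $Y_1$ to zero. Thus a family is connected exactly when its space of linear relations does not split. A subspace has \emph{full support} if no coordinate vanishes on it. For $R,D\subseteq\C^Y$, let $RD$ be the span of the coordinatewise products.

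\begin{theorem}[{\cite[Section 3]{MZ}}]\label{thm:kneser}
If $R,D\subseteq\C^Y$ are subspaces with full support and $RD$ does not split, then $\dim RD\ge\dim R+\dim D-1$.
\end{theorem}

\section{Matchgate cover}\label{sec:cover}

\subsection{The smallest cover}

Following \cite{Xia}, a \emph{matchgate cover} of a subspace $U\subseteq S_t$ is a matchgate map whose image contains $U$.

\begin{lemma}\label{lem:cover}
Let $U\ne0$ and $\kappa=\kappa(U)$.
\begin{enumerate}
\item There is an invertible matchgate map $C$, whose inverse is a matchgate map, such that $CU$ involves only $x_1,\dots,x_\kappa$.
\item For each $r\ge\kappa$ there are matchgate maps $\alpha:S_t\to S_r$ and $\beta:S_r\to S_t$ such that $\beta\alpha$ is the identity on $U$.
\item The smallest rank of a matchgate cover of $U$ is $2^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Witt's theorem, some isometry of $V_t$ takes $\Ann(U)$ to $\langle\partial_{\kappa+1},\dots,\partial_t\rangle$. It is a product of reflections, and the reflection in $v$ is $w\mapsto-vwv^{-1}$. Let $C$ be the product of these vectors $v$. Then $\partial_{\kappa+1},\dots,\partial_t$ kill $CU$. Since $v^{-1}$ is a multiple of $v$, this proves (1). We get (2) from $C$ and $C^{-1}$ by removing and adding wires pinned to $0$.

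By (2) there is a cover of rank at most $2^\kappa$. By Theorem \ref{thm:canonical}, any cover may be replaced by an injective one $\beta:S_j\to S_t$ of the same rank. The matrix of $\beta$ is pure in $S_{t+j}$. Its annihilator has dimension $t+j$, and $V_t$ has codimension $2j$ in $V_{t+j}$. Their intersection has dimension at least $t-j$ and kills the image of $\beta$. So $\kappa\le j$.
\end{proof}

\subsection{Connected families of matchgates}

Two matchgates can have an arbitrarily large smallest cover, as $1$ and $x_1\cdots x_t$ show. Linear dependence prevents this.

\begin{theorem}\label{thm:split}
If $X$ is a connected family of pure vectors and $d=\dim\langle X\rangle$, then $\kappa(X)\le2d-2$.
\end{theorem}

\begin{proof}
We use induction on $d$. The case $d=1$ is clear. Let $d\ge2$, fix $f\in X$, and put $L=\Ann(f)$. Let $Y$ consist of the members of $X$ that are not multiples of $f$.

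\emph{Case 1: $Y$ is not connected modulo $\C f$.} Then $Y$ has a partition into nonempty $Y_1,Y_2$ such that the spans of $X_i=Y_i\cup\{f\}$ meet in $\C f$. Their dimensions $d_1,d_2$ are at least $2$ and add up to $d+1$, so both are less than $d$. Each $X_i$ is connected. Indeed, suppose $X_1$ has two nonempty parts with independent spans. Adding $Y_2$ and the multiples of $f$ to the part containing $f$ keeps the spans independent, which is impossible as $X$ is connected. By \eqref{eq:subadd} and induction, $\kappa(X)\le(2d_1-2)+(2d_2-2)=2d-2$.

\emph{Case 2: $Y$ is connected modulo $\C f$.} Then
\[
R=\Bigl\{a\in\C^Y:\sum_ya_yy\in\C f\Bigr\}
\]
does not split, and $\dim R=|Y|-d+1$. Since $X$ is connected, each member lies in the span of the others, so $R$ has full support. Connectedness also gives $f\in\langle Y\rangle$.

For each nonempty proper $Y_1\subset Y$, choose $a\in R$ with $\sum_{y\in Y_1}a_yy\notin\C f$. By Theorem \ref{thm:pure}, a generic $v\in L$ kills none of these finitely many sums and no member of $Y$. Fix such a $v$. Let $X'$ be the family of pure vectors $vy$, $y\in Y$, and let $R'$ be its space of relations. Then $R\subseteq R'$, and by the choice of $v$ no space between $R$ and $R'$ splits. In particular $X'$ is connected.

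Put $A=\Ann(X')$. By Lemma \ref{lem:step}, $A\subseteq\Ann(y)+\C v$ for each $y\in Y$. So there is a linear map $\lambda:A\to\C^Y$ with
\[
wy=\lambda(w)_y\,vy\qquad(w\in A,\ y\in Y).
\]
Let $D=\lambda(A\cap L)$ and $\delta=\dim D$. The space $D$ contains the all-one vector $\lambda(v)$, so $\delta\ge1$. Applying $w\in A\cap L$ to $\sum a_yy\in\C f$ gives $R\subseteq RD\subseteq R'$. Theorem \ref{thm:kneser} yields $\dim R'\ge\dim R+\delta-1$, that is,
\begin{equation}\label{eq:drop}
\dim\langle X'\rangle\le d-\delta.
\end{equation}

Next, $A\cap L$ has codimension at most $1$ in $A$. To see this, let $w\in A\setminus L$. Since $f\in\langle Y\rangle$, we have $wf\in\langle X'\rangle$, so $A$ kills $wf$. As $w^2=0$, Lemma \ref{lem:step} gives $A\subseteq L+\C w$.

The kernel of $\lambda$ on $A\cap L$ lies in $\Ann(X)$. Hence $\dim\Ann(X)\ge\dim A-1-\delta$. By \eqref{eq:drop} and induction,
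\[
\kappa(X)\le\kappa(X')+1+\delta\le2(d-\delta)-2+1+\delta\le2d-2.\qedhere
\]
\end{proof}

\subsection{Components}

The \emph{port space} of a generator at a port is the span of the vectors in $S_t$ obtained by pinning all its other bunches. A generator lies in the tensor product of its port spaces. Let $W$ be the sum of all port spaces of all generators. It is contained in the row space of $M$, so $\dim W\le n$. We assume $W\ne0$, since otherwise all generators vanish and width $0$ suffices.

\begin{definition}
Write $W=W_1\oplus\dots\oplus W_m$ with nonzero summands, so that each port space lies in one summand and $m$ is as large as possible. The $W_c$ are the \emph{components}. The generators are \emph{connected} if $m=1$.
\end{definition}

\begin{lemma}\label{lem:component}
Each component satisfies $\kappa(W_c)\le2\dim W_c-2$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:canonical}, a nonzero port space has a basis of pure vectors $\beta(x_I)$, $I\subseteq[j]$, where $\beta$ is a matchgate map. Call two of them neighbours if their index sets differ in one element. A pair of neighbours has a cover of rank $2$, obtained by pinning the other inputs of $\beta$. So the pair has $\kappa\le1$.

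The bases of the port spaces in $W_c$ together span $W_c$. Divide their union into connected families $X_1,\dots,X_k$ with independent spans. Join two of these families if they contain a pair of neighbours. The resulting graph is connected, for otherwise $W_c$ could be decomposed further. Applying \eqref{eq:subadd} along a spanning tree, and then Theorem \ref{thm:split}, we get
\[
\kappa(W_c)\le\sum_{i=1}^k(2\dim\langle X_i\rangle-2)+(k-1)\le2\dim W_c-2.\qedhere
\]
\end{proof}

\section{Controlled circuit}\label{sec:circuit}

A recognizer with $s$ ports receives a vector from some component at each port. We call the list $\bc=(c_1,\dots,c_s)\in[m]^s$ of these components the \emph{pattern}. In this section we build matchgates whose behaviour depends on the pattern.

\subsection{Circuit and matchgate}

A \emph{type} is a list $\Gamma=(\Gamma_1,\dots,\Gamma_m)$ of matrices of the same shape. Its \emph{size} is the number of rows plus the number of columns. A \emph{box} of type $\Gamma$ at port $i$ stands for the matrix $\Gamma_{c_i}$. A \emph{switch} is a $1\times1$ box that is $1$ if $c_i$ passes a given test and $0$ otherwise. A \emph{$c$-switch} tests whether $c_i=c$.

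A \emph{circuit} is an expression built from boxes and constant matrices by products, sums and direct sums. It computes a matrix $P_\bc$ for each pattern. We describe circuits by the signals that flow from the rows to the columns. Copying and adding signals needs only constant matrices.

A \emph{kit} is a list of types, with repetitions, and its size is the sum of their sizes. A circuit \emph{fits} the kit if, for each port separately, the occurrences of boxes at that port can be assigned to distinct entries of the kit of the same types. To combine circuits we concatenate their kits. To transpose a circuit we transpose its types.

\begin{lemma}\label{lem:circuit}
For a kit of size $k$ there are even matchgates $\tau_1,\dots,\tau_m\in S_k$ with the following property. If a circuit fits the kit and computes $N\times N$ matrices $P_\bc$, then there is a matchgate on $N$ wires and $s$ bundles of $k$ wires which, for each $\bc$, becomes
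\[
\exp\Bigl(\sum_{p,q}P_\bc(p,q)\,x_px_q\Bigr)\in S_N
\]
when the bundles are contracted with $\tau_{c_1},\dots,\tau_{c_s}$.
\end{lemma}

\begin{proof}
For a matrix $A$, let $\Lambda A$ be the induced map of exterior algebras. Its entries are the minors of $A$. It is the even matchgate map with bipartite underlying graph $A$, and $\Lambda$ turns products into compositions and direct sums into tensor products (compare \cite[Theorem 3.1]{Xia}).

The displayed function is the image of the matchgate $\exp(\sum_px_py_p)$ under the substitution $x_p\mapsto x_p$, $y_p\mapsto\sum_qP_\bc(p,q)x_q$. A sum of two matrices is their direct sum multiplied on both sides by constant matrices. So applying $\Lambda$ to the circuit gives a planar gadget for this function. Each box becomes a vertex with function $\Lambda\Gamma_{c_i}$, and the rest of the gadget does not depend on $\bc$.

Pull each of these vertices, with all its edges, to the outer face, and put a sign crossover at each crossing. The vertex is even, so the signs cancel. Let $\tau_c$ be the tensor product of the functions $\Lambda\Gamma_c$ over the entries $\Gamma$ of the kit. Arrange the vertices of port $i$ in the order of the kit and delete them, so that their edges dangle. For each entry of the kit that port $i$ does not use, add wires pinned to $0$. There $\Lambda\Gamma_c$ contributes the empty minor $1$.
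\end{proof}

\subsection{Task}

Fix $n,s\ge2$ and positive integers $d_1,\dots,d_m$ with sum at most $n$. For a pattern or partial pattern $\ba$, write $d_\ba=\prod_id_{a_i}$. Put $B=n^{s/2}/s$. All constants in $O(\cdot)$ are absolute.

The rows and columns of our matrices are indexed by \emph{terminals}. There are three common terminals, which are always active. For each port $i$ and each $c\in[m]$ there are $4(d_c-1)$ further terminals. They belong to port $i$, and are active when $c_i=c$.

\begin{definition}
A \emph{task} gives, for each pattern $\bc$, a solvable system of at most $d_\bc$ polynomial equations in the entries of a square matrix indexed by the active terminals. A circuit \emph{solves} the task if the active submatrix of each $P_\bc$ is a solution.
\end{definition}

\begin{theorem}\label{thm:task}
For any finite set of tasks there is a kit of size $O(B)$ such that each task is solved by a circuit that fits the kit.
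\end{theorem}

The proof takes the rest of this section. Let
\[
g=\max(1,\lfloor s/6\rfloor),\qquad h=\lfloor s/2\rfloor-g,\qquad\rho=34n^g.
\]
Then $s\le11g$, $h+1\ge s/3$ and $\rho\ge h$. Also $n^{2g-1}=O(B)$. This is clear for $s<12$, and otherwise $n^{2g}\le n^{s/3}\le2^{-s/6}n^{s/2}$.

Fix a set $J$ of $2g$ ports. A \emph{$J$-terminal} is a terminal that is common or belongs to a port in $J$. Write a pattern as $(\ba,\bb)$, where $\ba$ is its part on $J$. The number of active $J$-terminals is $K_\ba=3+4\sum_{i\in J}e_i$, where $e_i=d_{a_i}-1$. We have $d_\ba\ge1+\sum e_i+\sum_{i<j}e_ie_j$, $e_i\le n-1$ and $gn\le n^g$. Therefore
\begin{equation}\label{eq:K}
K_\ba\le4d_\ba,\qquad K_\ba^2\le32\,n\,d_\ba,\qquad K_\ba\le8n^g\le\rho/2.
\end{equation}

\subsection{Reading the ports in $J$}

\begin{lemma}\label{lem:few}
For each $\ba$, let $G_\ba$ be any matrix with $q$ columns whose rows are indexed by the active $J$-terminals. Some circuit with a kit of size $O(n^{2g-1}+q)$ computes $G_\ba$, with zero rows at all other terminals.
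\end{lemma}

\begin{proof}
Fix two ports of $J$. For each $J$-terminal $p$, let $j(p)$ be one of the two to which $p$ does not belong. For each assignment $\ba'$ to $J\setminus\{j(p)\}$ that makes $p$ active, send a copy of the signal $p$ through a chain of switches that tests $\ba'$. Under a given pattern, exactly one chain of $p$ conducts if $p$ is active, and none otherwise.

For each of the two ports $j$, feed all chains with $j(p)=j$ into one box at port $j$. In the $c$th matrix of this box, the row of the chain $(p,\ba')$ is row $p$ of $G_{(\ba',c)}$. Add the outputs of the two boxes.

At most $4d_{\ba'}$ chains test a given $\ba'$. So each of the two boxes has at most $4n^{2g-1}$ rows, and each port has at most $8d_cn^{2g-2}$ $c$-switches. Summing over $c$ gives the bound.
\end{proof}

\subsection{Reading the other ports}

The ports outside $J$ select a rectangle in a table. Divide them into two sets $J_1,J_2$ of size $h$ and, if $s$ is odd, one more port $j_0$. Put
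\[
w=\lfloor n/2\rfloor,\qquad w_c=\min(d_c,w),\qquad w_\bb=\prod_{j\notin J}w_{b_j}.
\]
Either $w_\bb=d_\bb$ or $w_\bb\ge w$. Hence
\begin{equation}\label{eq:w}
\min(d_\bb,n)\le3w_\bb.
\end{equation}
Let $\Sigma_c=\{c\}\times[w_c]$ and $\Sigma=\bigcup_c\Sigma_c$, so that $|\Sigma|\le n$.

If $s$ is odd, put $\nu=\lceil\sqrt n\rceil$. List the cells of $[\nu]\times[\nu]$ row by row, and give each $c$ its own run of $w_c$ consecutive cells. A run is a union of at most three rectangles, so it contains a rectangle $I_c\times I'_c$ of area at least $w_c/3$. Put $I_\bb=I_{b_{j_0}}$ and $I'_\bb=I'_{b_{j_0}}$. If $s$ is even, put $\nu=1$ and $I_\bb=I'_\bb=\{1\}$.

The rows of the table, and the rows selected by $\bb$, are
\[
\Omega=[\rho]\times[\nu]\times\Sigma^{J_1},\qquad
\Omega_\bb=[\rho]\times I_\bb\times\prod_{j\in J_1}\Sigma_{b_j}.
\]
Define the columns $\Omega'$ and $\Omega'_\bb$ in the same way from $J_2$ and $I'_\bb$. The rectangles $\Omega_\bb\times\Omega'_\bb$ are pairwise disjoint, and
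\begin{equation}\label{eq:area}
|\Omega_\bb|\ge\rho,\qquad|\Omega'_\bb|\ge\rho,\qquad|\Omega_\bb||\Omega'_\bb|\ge\rho^2w_\bb/3.
\end{equation}

Let $\Omega_0=[\rho]\times[\nu]\times[w]^h$. Since $\rho\nu n^h=O(n^{s/2})$ and $2^h\ge s/3$, we have $|\Omega_0|=O(B)$. Replacing each letter $(c,k)$ by $k$ gives a map $\pi:\Omega\to\Omega_0$ that is injective on each $\Omega_\bb$. Let $Q_\bb$ be the $\Omega_0\times\Omega$ matrix with entry $1$ at $(\pi(\xi),\xi)$ for $\xi\in\Omega_\bb$, and $0$ elsewhere. Define $Q'_\bb$ likewise.

\begin{lemma}\label{lem:select}
The matrices $Q_\bb$ and $Q'_\bb$ are computed by circuits with kits of size $O(B)$.
\end{lemma}

\begin{proof}
We treat $Q_\bb$. If $s$ is odd, first pass each signal, with second coordinate $u$ say, through a switch at $j_0$ that tests $u\in I_{b_{j_0}}$. This takes $|\Omega_0|$ switches. If $h=0$ we are done.

Otherwise process the ports of $J_1$ one at a time. To process $j$, replace a signal whose $j$th letter is $k$ by copies with letters $(c,k)\in\Sigma$, and pass each copy through a $c$-switch at port $j$. After $h$ steps the result is $Q_\bb$, whatever the order of the ports. For fixed first and second coordinates, the number of $c$-switches in step $l$ is at most
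\[
n^{l-1}w_cw^{h-l}\le2^{l-h}w_cn^{h-1}.
\]
For the signals with first coordinate $r\in[\rho]$, use the cyclic order of $J_1$ that starts at position $r\bmod h$. Then a given port is processed in step $l$ for at most $\lceil\rho/h\rceil$ values of $r$. So it has at most $2\lceil\rho/h\rceil\nu w_cn^{h-1}$ $c$-switches. The sum over $c$ is $O(\rho\nu n^h/h)$, which is $O(B)$ because $h\ge s/6$.
\end{proof}

\subsection{Filling the table}

The table may be too small to store a whole matrix for each pattern. It is large enough to provide one parameter for each equation, and the next lemma lets us choose these parameters independently.

\begin{lemma}\label{lem:avoid}
Let $N_1,N_2\ge2K$, and let $\Psi$ be a space of $N_1\times N_2$ matrices with $\dim\Psi\le N_1N_2/4$. There are matrices $G,G'$ of shapes $K\times N_1$ and $K\times N_2$ such that $G^{\mathsf T}\phi\,G'\notin\Psi$ for every nonzero $K\times K$ matrix $\phi$.
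\end{lemma}

\begin{proof}
Consider the closure of the $\mathrm{GL}_{N_1}\times\mathrm{GL}_{N_2}$-orbit of $\Psi$ in the Grassmannian. A connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point \cite[Theorem 10.4]{Borel}. So the closure contains a space $\Psi_0$ fixed by the pairs of triangular matrices. Such a space is spanned by matrix units, and their positions are closed under moving up and left.

If one of these positions were in the bottom right $K\times K$ corner, then $\dim\Psi_0\ge(N_1-K+1)(N_2-K+1)>N_1N_2/4$. Hence $\Psi_0$ contains no nonzero matrix supported in that corner. This is an open condition, so it holds for some translate of $\Psi$. Translating the corner back gives $G$ and $G'$.
\end{proof}

\begin{lemma}\label{lem:table}
Suppose we are given finitely many families $(\cY_{\ba,\bb})$, where $\cY_{\ba,\bb}$ is a nonempty set of $K_\ba\times K_\ba$ matrices defined by at most $d_\ba d_\bb$ polynomial equations. There is a kit of size $O(B)$, and for each family a circuit that fits it, such that $P_{(\ba,\bb)}$ is supported on the active $J$-terminals and belongs there to $\cY_{\ba,\bb}$.
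\end{lemma}

\begin{proof}
We use circuits of the form
\[
P_{(\ba,\bb)}=A_\ba+(G_\ba Q_\bb)\,Z\,(G'_\ba Q'_\bb)^{\mathsf T}.
\]
Here $A_\ba$ is $K_\ba\times K_\ba$, the matrices $G_\ba,G'_\ba$ have $K_\ba$ rows and columns indexed by $\Omega_0$, and the table $Z$ is a constant $\Omega\times\Omega'$ matrix. By \eqref{eq:K}, $A_\ba$ is the product of a matrix with $\rho$ columns and the transpose of another. So Lemmas \ref{lem:few} and \ref{lem:select} give a kit of size $O(B)$. It depends on $\theta=(A_\ba,G_\ba,G'_\ba)_\ba$ but not on $Z$.

Fix one family and one $\bb$. Only the block $Z_\bb$ of $Z$ on $\Omega_\bb\times\Omega'_\bb$ matters, and the requirement is
\begin{equation}\label{eq:require}
A_\ba+\bar G_\ba Z_\bb(\bar G'_\ba)^{\mathsf T}\in\cY_{\ba,\bb}\qquad\text{for all }\ba,
\end{equation}
where $\bar G_\ba$ and $\bar G'_\ba$ consist of $|\Omega_\bb|$ and $|\Omega'_\bb|$ distinct columns of $G_\ba$ and $G'_\ba$. We claim that \eqref{eq:require} has a solution $Z_\bb$ for all $\theta$ in a nonempty Zariski open set.

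Choose $A_\ba$ to be a smooth point of the algebraic set $\cY_{\ba,\bb}$, taken with its reduced structure. Near this point the set is defined by $\delta_\ba$ holomorphic equations with independent gradients, where $\delta_\ba$ is its local codimension. We regard the gradients as $K_\ba\times K_\ba$ matrices. We have $\delta_\ba\le\min(K_\ba^2,d_\ba d_\bb)$. By \eqref{eq:K}, \eqref{eq:w} and \eqref{eq:area},
\[
\sum_\ba\delta_\ba\le32\,n^{2g}\min(n,d_\bb)\le96\,n^{2g}w_\bb\le|\Omega_\bb||\Omega'_\bb|/4.
\]
Go through the assignments $\ba$ one at a time. By Lemma \ref{lem:avoid}, applied to the span of the matrices obtained so far, we can choose $\bar G_\ba,\bar G'_\ba$ so that all the matrices $\bar G_\ba^{\mathsf T}\phi\,\bar G'_\ba$ are linearly independent, where $\phi$ runs over the gradients for $\ba$.

These matrices are the gradients with respect to $Z_\bb$, at the solution $Z_\bb=0$, of the local equations for \eqref{eq:require}. By the implicit function theorem, \eqref{eq:require} is solvable for all $\theta$ in a Euclidean neighbourhood of the chosen one. The set of $\theta$ for which it is solvable is a projection of an algebraic set, so it is constructible. Having an interior point, it contains a nonempty Zariski open set. This proves the claim.

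There are finitely many families and finitely many $\bb$, so one $\theta$ serves all of them. For each family, the blocks $Z_\bb$ are disjoint and can be put together into one table $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:task}]
Divide the ports into at most $11$ groups of size at most $g$. Extend the union of each two groups to a set $J$ of size $2g$. We get at most $55$ sets, and any two terminals are $J$-terminals for one of them. For each task and pattern, take a solution and write it as $\sum_JP^J_\bc$, where $P^J_\bc$ is supported on the active $J$-terminals.

Treat the sets $J$ in turn. With the other summands held fixed, each task becomes a solvable system of at most $d_\bc$ equations for $P^J_\bc$. By Lemma \ref{lem:table}, applied to all tasks at once, we may replace this summand by one that is computed by a circuit, and the sums are still solutions. At the end, add the circuits and concatenate the kits.
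\end{proof}

\section{Base collapse}\label{sec:collapse}

\subsection{Collapse without conditions}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds for all $n,s\ge2$. Every holographic algorithm $(\bF,M,\bH)$ on a domain of size $n$, whose recognizers have arity at most $s$, is equivalent to an algorithm $(\bF,M',\bH')$ of width at most $C_0\,n^{s/2}/s$. If the port spaces span the row space of $M$, then moreover $M'\bH'=M\bH$.
\end{theorem}

\begin{proof}
Let $W_1,\dots,W_m$ be the components. Put $d_c=\dim W_c$ and $k_c=2d_c-2$. By Lemmas \ref{lem:cover} and \ref{lem:component}, there are matchgate maps $\alpha_c:S_t\to S_{k_c}$ and $\beta_c:S_{k_c}\to S_t$ such that $\beta_c\alpha_c$ is the identity on $W_c$. Let $\varepsilon_c\in\{0,1\}$ be the parity of $\beta_c$.

\emph{The new base.} A new bunch has $k_c$ data wires and $k_c$ auxiliary wires for each $c$, one parity wire, and the wires of a kit to be chosen below. Let $E_c$ be the matchgate map that sends $u\in S_t$ to the following vector:
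\begin{itemize}
\item $\alpha_cu$ on the data wires of $c$, and all ones on the auxiliary wires of $c$;
\item zeros on the other data and auxiliary wires;
\item $\varepsilon_c$ on the parity wire, and $\tau_c$ on the wires of the kit.
\end{itemize}
Since the components are independent, there is a linear map $E$ on $S_t$ that agrees with $E_c$ on $W_c$ for every $c$. Apply $E$ to the rows of $M$ to get $M'$.

The map $E$ need not be a matchgate map. However, a generator $G$ lies in some product $W_{c_1}\otimes\dots\otimes W_{c_a}$. So the new generator $E^{\otimes a}G=(E_{c_1}\otimes\dots\otimes E_{c_a})G$ is a matchgate.

It remains to find, for each recognizer $H$, a matchgate $H'$ such that
\begin{equation}\label{eq:goal}
H'(E_{c_1}u_1\otimes\dots\otimes E_{c_s}u_s)=H(u_1\otimes\dots\otimes u_s)
\qquad\text{for all }\bc\text{ and all }u_i\in W_{c_i}.
\end{equation}
By multilinearity, this says that $H'\circ E^{\otimes s}=H$ on $W^{\otimes s}$, which gives both assertions of the theorem. We may assume that the arity of $H$ is exactly $s$. Otherwise take a pure $u\in W_1$ and a matchgate $f$ with $(f,u)=1$. Tensor $H$ with copies of $f$, and at the end close the added ports of $H'$ with the matchgate $E_1u$.

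\emph{The new recognizers.} Take the data and auxiliary wires of the $s$ bunches, in their order, as the terminals that belong to the ports. Given a circuit, let $H'$ be the matchgate of Lemma \ref{lem:circuit}, completed as follows. Pin two common terminals to $1$. Join the third, and the $s$ parity wires, to a parity function that forces its value to be
\[
y=\varepsilon+\varepsilon_{c_1}+\dots+\varepsilon_{c_s}\pmod2,
\]
where $\varepsilon$ is the parity of $H$. Bring the parity wires and the kit bundles to their places through sign crossovers. The kit bundles are even and cause no signs. Every other crossing involves a wire whose value is fixed by the pattern. So, for a given pattern, the crossings only multiply by $\pm1$ and replace some variables $x_p$ by $-x_p$. We call these operations sign changes. They preserve matchgates and parity, and they depend on neither the kit nor the circuit.

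Fix $\bc$. The number $k=\sum_ik_{c_i}$ of active data wires is even. The inactive terminals are set to $0$, and $l=k+2+y$ terminals $z_1,\dots,z_l$ are set to $1$. Up to sign changes, the function that $H'$ leaves on the active data wires is the coefficient of $z_1\cdots z_l$ in $\exp(\sum P_\bc(p,q)x_px_q)$. Letting the $u_i$ run over bases, we see that \eqref{eq:goal} is a system of $d_\bc$ polynomial equations for the active submatrix of $P_\bc$. This system does not depend on the kit.

We check that it is solvable. It suffices that the function left on the data wires be
\[
H\circ(\beta_{c_1}\otimes\dots\otimes\beta_{c_s}),
\]
which is a matchgate of parity $y$. If it is zero, take $P_\bc=0$. Otherwise undo the sign changes and write it as $\lambda\ell_1\cdots\ell_j\exp(\omega)$ by Theorem \ref{thm:pure}. Then $j\le k$ and $j\equiv y\pmod 2$, so $l-j$ is even and at least $2$. For one choice of the sign, the exponential of
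\[
\omega+\ell_1z_1+\dots+\ell_jz_j\pm\lambda z_{j+1}z_{j+2}+z_{j+3}z_{j+4}+\dots+z_{l-1}z_l
\]
has the required coefficient of $z_1\cdots z_l$.

Thus each recognizer defines a task. Theorem \ref{thm:task} gives one kit of size $O(n^{s/2}/s)$ and circuits that solve all these tasks. A new bunch has at most $4n$ other wires, and $n\le3n^{s/2}/s$.
\end{proof}

\subsection{The lower bound}

We use the dimension count of Liu and Meng \cite{LiuMeng} in the following form. A \emph{unary gadget} is a planar gadget with one dangling edge, which is incident to a left vertex. Suppose an algorithm has $k$ unary gadgets and $N$ recognizers of arity $s$. Attaching the gadgets to a recognizer in all $k^s$ ways gives a list of instance values, its \emph{star table}. An equivalent algorithm of width $r$ has the same star tables. It expresses them, by a fixed polynomial map, through $k$ matchgates in $S_r$ and $N$ matchgates in $S_{rs}$. So the $N$ tables together lie in an algebraic set, depending only on $k,N,s,r$, of dimension at most
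\begin{equation}\label{eq:star}
k\Bigl(1+\binom r2\Bigr)+N\Bigl(1+\binom{rs}2\Bigr).
\end{equation}

\begin{theorem}\label{thm:lower}
For all $n,s\ge2$ there is a holographic algorithm on a domain of size $n$, with recognizers of arity $s$, such that every equivalent algorithm has width at least $\sqrt2\,n^{s/2}/s$.
\end{theorem}

\begin{proof}
Let $\bF$ consist of the $n$ unary indicator functions. Then $\#\bF|\{T_1,\dots,T_N\}$ has a holographic algorithm for any functions $T_j:[n]^s\to\C$. Indeed, take $m=n$ and a kit with $n^{s-1}$ $c$-switches for each $c$. A weighted sum of chains of switches computes the $2\times2$ matrix with $T_j(\bc)$ at position $(1,2)$ and zeros elsewhere. Apply Lemma \ref{lem:circuit}, pin both terminals to $1$, and take the $\tau_c$ as the rows of the base.

The star tables are the $T_j$ themselves. Only finitely many $r$ satisfy $1+\binom{rs}2<n^s$. For large $N$, the bound \eqref{eq:star} with $k=n$ is less than $Nn^s$ for each of them. Choose $(T_1,\dots,T_N)$ outside the corresponding algebraic sets. Then the width $r$ of any equivalent algorithm is positive and satisfies $n^s\le1+\binom{rs}2\le(rs)^2/2$.
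\end{proof}

\subsection{Collapse for all arities}

The first assertion of the next theorem is Xia's cover argument \cite[Theorem 5.2]{Xia}, applied to $W$. The second says that no method does better, even one that changes the domain and all the functions.

\begin{theorem}\label{thm:exact}
Fix $\bF$ and a base $M$ that transforms its members into matchgates, and let $\kappa=\kappa(W)$. Every algorithm $(\bF,M,\bH)$ is equivalent to one of width $\kappa$. For some $\bH$, it is equivalent to none of smaller width.
\end{theorem}

\begin{proof}
Take $\alpha:S_t\to S_\kappa$ and $\beta$ from Lemma \ref{lem:cover}. Apply $\alpha$ to the rows of $M$, and replace each recognizer $H$ of arity $s$ by $H\circ\beta^{\otimes s}$. This proves the first assertion.

For the second, let $\kappa\ge1$. Choose a basis of $W$ whose members are obtained from generators by pinning all bunches but one. Put the unary recognizers that do this pinning into $\bH$. The basis vectors are now the functions of unary gadgets, and the star table of a recognizer is its restriction to $W^{\otimes s}$. By \eqref{eq:star} with $N=1$, it is enough to show, for infinitely many $s$, that these restrictions form a set of dimension at least
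\begin{equation}\label{eq:many}
(\kappa^2-\kappa/2)\,s^2/2-O(s).
\end{equation}
Indeed $\kappa^2-\kappa/2>(\kappa-1)^2$, so for large $s$ one further recognizer excludes all widths $r<\kappa$. In this proof the constants may depend on $W$.

By Lemma \ref{lem:cover}(1), we may arrange that $\alpha$ sends a pure vector of $W$ to a nonzero constant. By Lemma \ref{lem:cover}(3), $\kappa(\alpha W)=\kappa$. As recognizers can be composed with $\alpha$, we may replace $W$ by $\alpha W$. So assume $W\subseteq S_\kappa$, $1\in W$ and $\Ann(W)=0$. Then the vectors
\begin{equation}\label{eq:probe}
\bigl((x_px_I,f)\bigr)_{p\in[\kappa]},\qquad I\subseteq[\kappa],\ f\in W,
\end{equation}
span $\C^\kappa$, since otherwise a nonzero combination of the $\partial_p$ would kill $W$.

Take $2\kappa$ colours and $\sigma$ main ports of each colour. Let $\gamma(i)$ be the colour of port $i$, and let $x_{i,p}$ be its variables. After them, introduce variables $y_{\gamma,p}$ for all colours $\gamma$ and all $p\in[\kappa]$. Consider
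\begin{equation}\label{eq:family}
\exp\Bigl(\sum_{i,p}x_{i,p}\,y_{\gamma(i),p}+\sum_{\substack{i<j\\ \gamma(i)\ne\gamma(j)}}\ \sum_{p,q}\Delta_{ij}(p,q)\,x_{i,p}\,x_{j,q}\Bigr).
\end{equation}
Fix $i<j$ of different colours. Contract port $i$ with $f\in W$, port $j$ with $f'\in W$, and the other main ports with $1$. Then take the coefficient of the monomial $y_{\gamma(i),I}\,y_{\gamma(j),I'}$. The part of the result that is linear in $\Delta$ is
\[
\pm\sum_{p,q}\Delta_{ij}(p,q)\,(x_px_I,f)\,(x_qx_{I'},f'),
\]
with a sign independent of $p$ and $q$. Since the vectors \eqref{eq:probe} span, these linear parts determine $\Delta$. If all vectors of $W$ are even, only odd $|I|$ and $|I'|$ are needed, and hence only monomials of even degree in the $y$'s.

We now read these coefficients through a fixed number of helper ports. The space $W$ is spanned by even and odd vectors, and $\dim W\ge2$. Choose a nonzero $u\in W$ without constant term, odd if possible and even otherwise. Choose a monomial of $u$ that is minimal under inclusion, and scale $u$ so that its coefficient is $1$. In the odd case, write this monomial as a variable $z$ times pairs of variables. In the even case, write it as $zz'$ times pairs of variables. Let $\eta$ be the sum of those pairs. By minimality, if $\varphi$ is a polynomial in $z$ (in $z,z'$), then $(\varphi\exp\eta,1)$ is its constant term and $(\varphi\exp\eta,u)$ is its coefficient of $z$ (of $zz'$).

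In the odd case, take one helper port for each variable $y$, and substitute its $z$ for $y$. In the even case, take one helper port for each pair of variables $y$, and assign its $z$ and $z'$ to the two members of the pair. Substitute for each $y$ the sum of the variables assigned to it. In both cases, multiply \eqref{eq:family} by $\exp\eta$ for each helper port. The result $H_\Delta$ is the exponential of a $2$-form, so it is a recognizer. Its arity is $s=2\kappa\sigma+O(1)$.

Contracting the helper ports with $u$ or $1$ extracts, up to sign, the coefficient of any needed monomial in the $y$'s. In the even case, use $u$ on the pairs of a perfect matching of the monomial. So the polynomial map from $\Delta$ to the star table of $H_\Delta$ has an injective differential at $0$. Its image therefore has dimension $\kappa^2\binom{2\kappa}2\sigma^2$, which gives \eqref{eq:many}.
\end{proof}

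If one port space is all of $W$, as happens for a single symmetric function, then $\kappa\le\log_2n$ and we recover the logarithmic collapse. Connectedness is a weaker condition. For bases of rank $n$ it is a property of $\bF$ alone, and it is exactly what is needed for a bound independent of the arity.

\begin{theorem}\label{thm:connected}
Let $n\ge2$.
\begin{enumerate}
\item Every holographic algorithm on a domain of size $n$ with connected generators is equivalent to one of width at most $2n-2$. Some such algorithm is equivalent to none of smaller width.
\item Suppose a base $M$ transforms $\bF$ into generators that are not connected. Then for every $k$ there is an algorithm $(\bF,M',\bH)$, with $M'$ of the same rank as $M$, that is equivalent to none of width less than $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:component} and Theorem \ref{thm:exact}. For the example, let $t=2n-2$ and $\omega=x_1x_2+x_3x_4+\dots+x_{t-1}x_t$. Let the rows of $M$ be $\omega^j/j!$ for $0\le j<n$. Let $\bF$ consist of the unary functions $(1,\lambda,\dots,\lambda^{n-1})$ for $\lambda=0,1,\dots,n$. The generators are the $n+1$ matchgates $\exp(\lambda\omega)$. Any $n$ of them form a basis of $W$, so they are connected. Since $W$ contains $1$ and $x_1\cdots x_t$, we have $\kappa(W)=2n-2$. Now apply Theorem \ref{thm:exact}.

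For (2), append $k$ wires to the bunch. Set them to $1$ on $W_1$, and to $0$ on a complement of $W_1$ in $S_t$ that contains the other components. This defines an injective linear map $S_t\to S_{t+k}$, and hence a base $M'$ of the same rank. As in Theorem \ref{thm:main}, the generators remain matchgates. A vector of $V_{t+k}$ that kills the image of $W_1$ involves no new $\partial_p$. One that kills the image of $W_2$ involves no new $x_p$. So the common annihilator is an isotropic subspace of $V_t$, and the new value of $\kappa$ is at least $k$. Again apply Theorem \ref{thm:exact}.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:lower} show that the width to which every base collapses is $\Theta(n^{s/2}/s)$, uniformly for $n,s\ge2$. We have not tried to optimize the constant, and we do not know whether $\sqrt2$ is asymptotically correct. Theorem \ref{thm:exact} is exact in the worst case over the recognizers. A particular set of recognizers may allow a smaller width, and we have no formula for that minimum.

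\end{document}
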